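\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\hol}{\mathcal Hol}
\newcommand{\cb}{\mathcal B}
\newcommand{\Dp}{\mathcal D^p_{p-1}}
\newcommand{\Dq}{\mathcal D^q_{q-1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Multipliers of Dirichlet subspaces: a short proof]
{A short proof of the multiplier theorem for Dirichlet subspaces of
the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cb$ be the Bloch space, and let $\Dp$ be the space of analytic
functions in the unit disc whose derivative is $p$-integrable against
$(1-|z|)^{p-1}\,dA(z)$. Chatzifountas, Girela and Pel\'aez proved that
the multipliers from $\cb\cap\Dp$ to $\cb\cap\Dq$ are those of $\cb$
if $p\le q$ and $q>1$, and that only $0$ is a multiplier if $q<p$.
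We give an elementary proof which does not split either range into
cases. The first statement comes from Hardy's inequality on radii,
and the second from testing on $z^n+z^{n^2}+\dots+z^{n^N}$.
A variant of the argument settles the case $1\le q<p<2$, left open by
those authors, of the same problem for $H^\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

We write $\D$ for the unit disc, $\T$ for its boundary, $\hol(\D)$ for
the analytic functions in $\D$, and $H^\infty$ for the bounded ones.
The integral means
\[
M_p(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta
\right)^{1/p},\qquad 0<p<\infty,
\]
of $f\in\hol(\D)$ are nondecreasing in $r$ (see \cite[Chapter~1]{D}).
The Dirichlet type space $\Dp$ and the Bloch space $\cb$ are defined,
respectively, by the conditions
\[
\int_\D(1-|z|)^{p-1}|f'(z)|^p\,dA(z)<\infty,\qquad
\sup_{z\in\D}(1-|z|)|f'(z)|<\infty,
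\]
where $dA$ is area measure. Putting $\ell(z)=\log\frac e{1-|z|}$, we
say that $g\in\cb_{\log}$ if $(1-|z|)\ell(z)|g'(z)|$ is bounded
in $\D$.

Given spaces $X,Y\subset\hol(\D)$, let $M(X,Y)$ be the set of
$g\in\hol(\D)$ with $gX\subset Y$, and let $M(X)=M(X,X)$. It is
classical \cite{Ar,BS,Z} that
\begin{equation}\label{MB}
M(\cb)=H^\infty\cap\cb_{\log}.
\end{equation}
Our purpose is to give a short proof of the following theorem of
Chatzifountas, Girela and Pel\'aez \cite[Theorem~1]{CGP}.

\begin{theorem}\label{main}
Let $0<p,q<\infty$.
\begin{itemize}
\item[(i)] If $p\le q$ and $q>1$, then
$M(\cb\cap\Dp,\cb\cap\Dq)=M(\cb)$.
\item[(ii)] If $q<p$, then $M(\cb\cap\Dp,\cb\cap\Dq)=\{0\}$.
\end{itemize}
\end{theorem}

The proof in \cite{CGP} has five cases. Part (i) uses the embedding of
$\Dq$ in the Hardy space $H^q$ for $q\le2$, and the growth of the
integral means of Bloch functions for $q>2$. Part (ii) adapts
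arguments of Galanopoulos, Girela and Pel\'aez \cite{GGP}. For
$2<q<p$ and for $q\le2<p$ it compares the zeros of special lacunary
series with the zeros allowed in $\Dq$, relying on \cite{GP,GGP}. For
$p\le2$ it uses random signs, Khinchine's inequality and the
equivalence of the integral means of lacunary series. Random signs
also appear in the later work of Bao and Pau \cite{BP} on M\"obius
invariant spaces. See \cite{SX} for analogues of the theorem in
logarithmic Bloch spaces.

None of these tools is needed here. Apart from the monotonicity of
integral means, we use only the closed graph theorem and Hardy's
inequality, and we recover \eqref{MB} along the way. In the variable
$t=\log\frac1{1-r}$, the estimate required for (i) is Hardy's
inequality on each radius. For (ii) we use the polynomial
$z^n+z^{n^2}+\dots+z^{n^N}$, whose norm in $\cb\cap\Dp$ is
$O(N^{1/p})$. When $n$ is large, each monomial dominates the
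derivative on an annulus of its own. Multiplication by a fixed
$g\not\equiv0$ then gives a norm in $\Dq$ of order at least $N^{1/q}$.

Several ingredients come from earlier work. The logarithmic test
functions in (i) are the usual ones for \eqref{MB}. The idea of
testing on lacunary series and separating the two terms of $(gf)'$ is
in \cite{GGP,CGP}, and spreading out the exponents is the familiar
gliding hump device. The inequality in Lemma~\ref{hardy} is also known:
it follows from $\Dq\subset H^q$ if $q\le2$, and from the sharper
\cite[Theorem~1.4]{GPP} if $2<q<\infty$ (see \cite[Section~4]{PPR}).
What matters here is that it has a three-line proof valid for all
$q>1$.

The same estimates, with an average over rotations, give a second
result. It is not used in the proof of Theorem~\ref{main}.

\begin{theorem}\label{bounded}
If $0<q<\min\{p,2\}$, then $M(H^\infty\cap\Dp,\Dq)=\{0\}$.
\end{theorem}

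In this range, therefore, $M(X\cap\Dp,X\cap\Dq)=\{0\}$ for every space
$X$ containing $H^\infty$. For $X=BMOA$ this is
\cite[Theorem~8]{CGP}. For $X=H^\infty$ it contains
\cite[Theorem~5]{CGP} and adds the case $1\le q<p<2$, which was left
open there and of which we know no earlier solution. The route
suggested in \cite[Question~1]{CGP} asks for a bounded function whose
radial integrals diverge almost everywhere; Dom\'{\i}nguez and Girela
\cite{DG} carried out such an argument in the analytic Besov spaces.
Our proof bypasses that question and does not answer it.

\section{Preliminary results}\label{prelim}

For $f\in\hol(\D)$ and $0<p\le\infty$, set
\[
\delta f(z)=(1-|z|)|f'(z)|,\qquad
d\nu(re^{i\theta})=\frac{dr\,d\theta}{2\pi(1-r)},\qquad
[f]_p=\|\delta f\|_{L^p(\nu)}.
\]
Then $f\in\cb$ means that $[f]_\infty<\infty$. For finite $p$,
\[
[f]_p^p=\int_0^1(1-r)^{p-1}M_p^p(r,f')\,dr .
\]
Since the means are nondecreasing, this integral is comparable to its
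part over $[\frac12,1)$. Hence $f\in\Dp$ means that $[f]_p<\infty$.
Clearly,
\begin{equation}\label{incl}
[f]_q^q\le[f]_\infty^{q-p}\,[f]_p^p,\qquad 0<p<q<\infty .
\end{equation}
By the product rule, each of the three functions
\begin{equation}\label{prod}
\delta(gf),\qquad |g|\,\delta f,\qquad |f|\,\delta g
\end{equation}
is at most the sum of the other two.

We give $\cb\cap\Dp$ the quasi-norm
$\|f\|_{(p)}=|f(0)|+[f]_\infty+[f]_p$. All the spaces in this paper
are complete and metrizable, and convergence in them implies locally
uniform convergence. By the closed graph theorem, a multiplier between
two of them is a bounded operator. The notation $A\lesssim B$ means
$A\le CB$, where $C$ depends at most on $p$, $q$ and the multiplier
under consideration.

\begin{lemma}\label{hardy}
If $1<q\le\infty$ and $f\in\hol(\D)$, then
$\|f/\ell\|_{L^q(\nu)}\lesssim|f(0)|+[f]_q$.
\end{lemma}

\begin{proof}
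Write $z=(1-e^{-t})e^{i\theta}$ and $u_\theta(t)=\delta f(z)$, so that
$d\nu=dt\,d\theta/2\pi$ and $\ell(z)=1+t$. Integrating $f'$ along the
radius gives
\[
\frac{|f(z)|}{\ell(z)}\le\frac{|f(0)|}{1+t}
+\frac1t\int_0^tu_\theta(s)\,ds .
\]
The function $1/(1+t)$ belongs to $L^q(0,\infty)$. By Hardy's
inequality \cite[Theorem~327]{HLP}, the operator
$u\mapsto\frac1t\int_0^tu$ is bounded on $L^q(0,\infty)$, with norm
$q/(q-1)$ for finite $q$ and trivially with norm $1$ for $q=\infty$.
Now take $L^q$ norms in $t$ and then in $\theta$.
\end{proof}

For integers $N\ge1$ and $n\ge2$, define
\[
F(z)=\sum_{k=1}^Nz^{n^k},\qquad
W(r)=\sum_{k=1}^Nw_{n^k}(r),\qquad\text{where }w_m(r)=m(1-r)r^{m-1}.
\]
Thus $F(0)=0$ and $\delta F(z)\le W(|z|)$.

\begin{lemma}\label{test}
\textup{(a)} We have $W\le2$ and, for $0<p<\infty$,
$\int_0^1W(r)^p\frac{dr}{1-r}\lesssim N$. In particular,
$\|F\|_{(p)}\lesssim N^{1/p}$, uniformly in $n$.

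\textup{(b)} If $N$ is fixed and $n$ is large enough, then
$\delta F\ge\frac14$ on each of the annuli
\[
A_k=\{z:\ n^{-k}\le1-|z|\le2n^{-k}\},\qquad 1\le k\le N .
\]
\end{lemma}

\begin{proof}
Since $r\le e^{-(1-r)}$, for $m\ge2$ we have
\begin{equation}\label{hump}
w_m(r)\le ye^{-y/2},\qquad y=m(1-r).
\end{equation}

(a) At least $n^k/2$ integers $j$ satisfy $n^{k-1}<j\le n^k$, and
$r^{n^k-1}\le r^{j-1}$ for each of them. Hence
$W(r)\le2(1-r)\sum_{j\ge1}r^{j-1}=2$. With $s=\min\{p,1\}$ it follows
that $W^p\le2^{p-s}\sum_kw_{n^k}^s$, and \eqref{hump} gives
\[
\int_0^1W(r)^p\frac{dr}{1-r}
\le2^{p-s}N\int_0^\infty y^{s-1}e^{-sy/2}\,dy\lesssim N .
\]

(b) Let $|z|=r=1-xn^{-k}$ with $1\le x\le2$. Then
$\delta F(z)\ge w_{n^k}(r)-\sum_{j\ne k}w_{n^j}(r)$. As $n\to\infty$,
the first term tends to $xe^{-x}\ge2e^{-2}>\frac14$. Each of the other
$N-1$ terms tends to $0$ by \eqref{hump}, because $y=xn^{j-k}$ is
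either at most $2/n$ or at least $n$. All these limits are uniform
in $x$.
\end{proof}

\section{Multipliers on $\cb\cap\Dp$}\label{bloch}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Suppose that $g\in H^\infty\cap\cb_{\log}$. By \eqref{prod},
\[
\delta(gf)\lesssim\delta f+|f|/\ell .
\]
Lemma~\ref{hardy}, with the exponents $\infty$ and $q$, shows that $g$
multiplies each of $\cb$ and $\Dq$ into itself. Since
$\cb\cap\Dp\subset\cb\cap\Dq$ by \eqref{incl}, we get
$g\in M(\cb\cap\Dp,\cb\cap\Dq)$.

Conversely, suppose only that $g\in M(\cb\cap\Dp,\cb)$. For
$\zeta\in\T$ let $L_\zeta(z)=\log\frac e{1-\bar\zeta z}$. Then
$\delta L_\zeta\le1$, so with $s=\min\{p,\frac12\}$ we have
\[
[L_\zeta]_p^p\le[L_1]_s^s
=\int_0^1(1-r)^{s-1}\int_{-\pi}^{\pi}
\frac{d\theta}{2\pi|1-re^{i\theta}|^{s}}\,dr<\infty,
\]
because $|1-re^{i\theta}|\ge|\theta|/\pi$. The functions $gL_\zeta$
therefore form a bounded set in $\cb$. Given $z\in\D$, choose $\zeta$
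with $z=|z|\zeta$, so that $L_\zeta(z)=\ell(z)$ and
$\delta L_\zeta(z)=1$. Lemma~\ref{hardy} with exponent $\infty$ gives
$|g(z)|=|(gL_\zeta)(z)|/\ell(z)\lesssim1$, and then \eqref{prod} gives
\[
\ell(z)\,\delta g(z)\le\delta(gL_\zeta)(z)+|g(z)|\lesssim1 .
\]
Thus $g\in H^\infty\cap\cb_{\log}$.

Both $M(\cb)$ and $M(\cb\cap\Dp,\cb\cap\Dq)$ have now been shown to
contain $H^\infty\cap\cb_{\log}$, and both lie in
$M(\cb\cap\Dp,\cb)\subset H^\infty\cap\cb_{\log}$. This proves (i)
and \eqref{MB}.

\medskip
(ii) Suppose that $g\in M(\cb\cap\Dp,\cb\cap\Dq)$ and $g\not\equiv0$.
Then $g=g\cdot1\in\Dq$ and $M_q(\frac12,g)>0$. Fix $N$, and take
$n\ge4$ so large that Lemma~\ref{test}(b) applies. The annuli $A_k$
are disjoint, lie in $\{|z|\ge\frac12\}$, and have $\nu(A_k)=\log2$.
Consequently,
\[
\int_\D(|g|\,\delta F)^q\,d\nu
\ge4^{-q}\sum_{k=1}^N\int_{A_k}|g|^q\,d\nu
\ge4^{-q}M_q^q(\tfrac12,g)\,N\log2 .
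\]
Now use \eqref{prod}, the bound
$[gF]_q\lesssim\|F\|_{(p)}\lesssim N^{1/p}$, and $|F(z)|\le N|z|^n$.
We obtain
\[
N\lesssim[gF]_q^q+\int_\D(|F|\,\delta g)^q\,d\nu
\lesssim N^{q/p}+N^q\int_\D|z|^{nq}(\delta g)^q\,d\nu ,
\]
with constants independent of $N$ and $n$. Since $g\in\Dq$, the last
integral tends to $0$ as $n\to\infty$, by dominated convergence. Hence
$N\lesssim N^{q/p}$ for every $N$, which is impossible when $q<p$.
\end{proof}

\section{Multipliers on $H^\infty\cap\Dp$}\label{hinfty}

For Theorem~\ref{bounded} we need uniformly bounded test polynomials.
They come from Fournier's variant \cite{F} of the Rudin--Shapiro
recursion, which is also used in \cite{CGP} to show that
$H^\infty\cap\Dp\not\subset\Dq$ for $1\le q<\min\{p,2\}$. Bernstein's
inequality will be used in the form
$\max_\T|R'|\le d\max_\T|R|$ for polynomials $R$ of degree at
most~$d$.

\begin{lemma}\label{fournier}
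Let $0<p<\infty$ and $0<q<2$. For each $N\ge1$ there is a polynomial
$P$ with
\[
\|P\|_{H^\infty}\le\sqrt e,\qquad
[P]_p\lesssim N^{1/p-1/2},\qquad [P]_q\gtrsim N^{1/q-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=N^{-1/2}$ and $v_k(z)=\varepsilon z^{2^{k+1}}$. On
$\T$, define $P_0=0$, $Q_0=1$ and
\[
P_k=P_{k-1}+v_kQ_{k-1},\qquad
Q_k=Q_{k-1}-\overline{v_k}P_{k-1},\qquad 1\le k\le N .
\]
Expanding the squares shows that
$|P_k|^2+|Q_k|^2=(1+\varepsilon^2)^k\le e$. By induction, the
frequencies of $P_k$ lie in $(0,2^{k+1}]$, those of $Q_k$ lie in
$(-2^{k+1},0]$, and $Q_k$ has constant term $1$. Hence
$R_k=v_kQ_{k-1}$ is a polynomial with frequencies in $(2^k,2^{k+1}]$
and leading coefficient $\varepsilon$, and
$|R_k|\le\sqrt e\,\varepsilon$ on $\T$. Take
$P=P_N=\sum_{k=1}^NR_k$, so that $\|P\|_{H^\infty}\le\sqrt e$.

Bernstein's inequality and the maximum principle give
$|R_k'(z)|\le2^{k+1}\sqrt e\,\varepsilon|z|^{2^k}$ in $\D$. Thus
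$\delta P(z)\le2\sqrt e\,\varepsilon W(|z|)$, with $n=2$ in the
definition of $W$. By Lemma~\ref{test}(a),
$[P]_\infty\lesssim\varepsilon$ and $[P]_p\lesssim\varepsilon N^{1/p}$.

Finally, at least $N$ of the Taylor coefficients $a_j$ of $P$ equal
$\varepsilon$. Parseval's identity and \eqref{incl} yield
\[
\frac14\le\sum_{j\ge1}\frac{j^2|a_j|^2}{2j(2j-1)}=[P]_2^2
\lesssim\varepsilon^{2-q}[P]_q^q ,
\]
which is the lower bound for $[P]_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Suppose that $g\in M(H^\infty\cap\Dp,\Dq)$ and $g\not\equiv0$. Again
$g\in\Dq$. For a polynomial $f$ and $\lambda\in\T$, put
$f_\lambda(z)=f(\lambda z)$. By \eqref{prod} and the boundedness of
the multiplier,
\[
\int_\D(|g|\,\delta f_\lambda)^q\,d\nu
\lesssim[gf_\lambda]_q^q+\|f\|_{H^\infty}^q[g]_q^q
\lesssim\bigl(\|f\|_{H^\infty}+[f]_p\bigr)^q .
\]
By Fubini's theorem, the average of the left side over $\lambda\in\T$
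is
\[
\int_0^1(1-r)^{q-1}M_q^q(r,g)\,M_q^q(r,f')\,dr
\gtrsim M_q^q(\tfrac12,g)\,[f]_q^q .
\]
Therefore $[f]_q\lesssim\|f\|_{H^\infty}+[f]_p$ for all polynomials
$f$. Lemma~\ref{fournier} now gives
$N^{1/q-1/2}\lesssim1+N^{1/p-1/2}$ for every $N$. This is impossible
when $q<\min\{p,2\}$.
\end{proof}

\end{document}
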